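\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pbmo}{\operatorname{PBMO}^{+}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\Omega_{t_0}^{+}}
\newcommand{\Om}{\Omega_{t_0}^{-}}
\newcommand{\eps}{\varepsilon}

\title[Sharp forward-in-time exponential integrability]{Sharp global exponential integrability of parabolic forward-in-time BMO on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, with no connectivity assumption, the open subsets of $\R^{n+1}$ on whose future part parabolic forward-in-time BMO functions are exponentially integrable. The criterion is logarithmic growth of a curve based distance from a finite set. This distance is comparable to the length of the shortest parabolic Harnack chain, which answers a question of Myyryl\"ainen, Oikari and Saari. Growth with constant $K$ gives integrability with an exponent of order $K^{-(n+1)}$. This order is optimal in every dimension and for every parabolic scaling.
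\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and main result}
Smith and Stegenga \cite{SS} proved that BMO functions on a Euclidean domain are exponentially integrable up to the boundary exactly when the domain satisfies the quasihyperbolic boundary condition of Gehring and Martio \cite{GM}. For the parabolic forward-in-time class $\pbmo$, the corresponding result on product domains is due to Saari \cite{Sa} and to Kinnunen, Myyryl\"ainen and Yang \cite{KMY}.

General open sets $\Omega\subset\R^{n+1}$ were studied by Myyryl\"ainen, Oikari and Saari \cite{MOS}. Write $\Op$ and $\Om$ for the parts of $\Omega$ where $t>t_0$ and $t<t_0$. They define FIT H\"older domains by counting the cylinders in time-directed Harnack chains. For such a domain they find $s_0<t_0$ and $C,\eta>0$ such that
\begin{equation}\label{eq:MOS}
\inf_{c\in\R}\int_{\Op}\exp\bigl(\eta(f-c)_+/\|f\|_{\pbmo(\Omega_{s_0}^+)}\bigr)\,dz\le C,\qquad f\in\pbmo(\Omega_{s_0}^+).
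\end{equation}
They prove the converse under the hypothesis that every point of $\Omega_{s_0}^+$ can be reached by a chain from one cylinder. They also ask whether their counting function is comparable to a distance defined by curves, without reference to a PDE.

In this paper we remove the connectivity hypothesis, construct such a distance, and find the optimal order of the exponent $\eta$.

Throughout, $n\ge1$, $1<p<\infty$ and $p'=p/(p-1)$, and time scales as the $p$th power of length. The set $\Omega\ne\R^{n+1}$ is open, $\Op\ne\varnothing$, and $\delta(z)$ is the parabolic distance from $z$ to $\Omega^c$. A \emph{forward curve} from $w=(y,s)$ to $z=(x,t)$, where $s<t$, is an absolutely continuous map $\gamma:[s,t]\to\R^n$ with $\gamma(s)=y$ and $\gamma(t)=x$ whose graph lies in $\Omega$. We define its length and the \emph{forward quasihyperbolic distance} by
\begin{equation}\label{eq:k}
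\ell(\gamma):=\int_s^t\Bigl(|\dot\gamma(\tau)|^{p'}+\frac1{\delta(\gamma(\tau),\tau)^p}\Bigr)d\tau,
\qquad k(w,z)=k_\Omega(w,z):=\inf_\gamma\ell(\gamma).
\end{equation}
Here $\inf\varnothing=\infty$, so that $k(w,z)=\infty$ whenever $s\ge t$. For a finite set $F$ we put $k(F,z):=\min_{w\in F}k(w,z)$.

We call $\Omega$ \emph{forward H\"older after $t_0$ with constant $K\ge1$} if there are $D>0$ and a finite set $F\subset\Om$ of \emph{base points} such that
\begin{equation}\label{eq:H}
k(F,z)\le K\log\frac{D}{\delta(z)},\qquad z\in\Op.
\end{equation}
The remaining definitions are given in Sections \ref{sec:setup} and \ref{sec:main}.

\begin{theorem}\label{thm:main}
There are $c_0,C_0>0$, depending only on $n$ and $p$, with the following properties.
\begin{enumerate}
\item[(i)] Let $\Omega$ be forward H\"older after $t_0$ with constant $K$. Then there are $s_0<t_0$, $C_*<\infty$ and finitely many cylinders $B_i\Subset\Omega_{s_0}^+\cap\Om$ such that
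\[
\int_{\Op}\exp\Bigl(\frac{c_0}{K^{n+1}}\bigl(f-\max_i f_{B_i}\bigr)_+\Bigr)dz\le C_*
\quad\text{whenever }\|f\|_{\pbmo(\Omega_{s_0}^+)}\le1 .
\]
\item[(ii)] Conversely, let $-\infty\le s_0<t_0$. Suppose that for each $f\ge0$ with $\|f\|_{\pbmo(\Omega_{s_0}^+)}\le1$ there is $\eta>0$ with $e^{\eta f}\in L^1(\Op)$. Then $\Omega$ is forward H\"older after $t_0$. If $\eta$ is independent of $f$, one may take $K=\max(1,C_0/\eta)$.
\item[(iii)] Let $K\ge C_0$. There is a bounded connected $\Omega$ satisfying \eqref{eq:H} with constant $K$ and one base point, and there is $f\ge0$ with $\|f\|_{\pbmo(\Omega)}\le1$, such that
\[
\int_{\Op}\exp\Bigl(\frac{C_0}{K^{n+1}}\,f\Bigr)dz=\infty .
\]
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:MOS} holds for some $s_0$, $C$ and $\eta$ if and only if $\Omega$ is forward H\"older after $t_0$. Applying this for every $t_0$ gives a version of \cite[Theorem 1.2]{MOS} with no connectivity assumption.

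The optimal power $n+1$ in (i) does not depend on $p$. For comparison, following the constants through \cite[Sections 4 and 5]{MOS} leads to the power $n+p+1$. The order $1/\eta$ in (ii) is optimal as well, by Example 2 in Section \ref{sec:examples}.

The next theorem answers the question in \cite{MOS} and identifies the domains considered there. The number $N_A(w,z)$ is the least number of cylinders in a FIT chain with parameters $A$ that leads from $w$ to $z$.

\begin{theorem}\label{thm:chains}
Let $A=(A_1,A_2,A_3)\in[2,\infty)^3$ with $A_2>2$. Then
\[
N_A(w,z)\sim1+k(w,z),\qquad w,z\in\Omega,
\]
with constants depending only on $n$, $p$ and $A$. Moreover, $\Omega$ is a $(t_0,A)$-FIT H\"older domain if and only if \eqref{eq:H} holds with a single base point.
\end{theorem}

Several base points may be needed even when $\Omega$ and $\Op$ are bounded and connected (Example 1). So the converse in \cite{MOS} becomes false if its connectivity hypothesis is simply deleted.

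The distance $k$ also decides the weaker integrability properties. The choice $\Phi(\lambda)=1+\lambda^q$, $0<q<\infty$, in the next theorem gives a forward-in-time counterpart of Staples' theorem on $L^q$-averaging domains \cite{St}.

\begin{theorem}\label{thm:orlicz}
Let $\Phi:[0,\infty)\to[1,\infty)$ be continuous, nondecreasing, unbounded and of at most exponential growth, and put $\Phi(\infty)=\infty$. The following are equivalent.
\begin{itemize}
\item For each $f\in\pbmo(\Omega)$ there is $\eta>0$ with $\Phi(\eta f_+)\in L^1(\Op)$.
\item There are a finite set $F\subset\Om$ and $\eta>0$ with $\Phi(\eta k(F,\cdot))\in L^1(\Op)$.
\end{itemize}
\end{theorem}

As in \cite{SS} and \cite{MOS}, the proof is built from an outer layer estimate, a level set estimate and a test function.

For the outer layers we use the mean porosity and maximal function method of Jones and Makarov \cite{JM}, Koskela and Rohde \cite{KR} and Buckley \cite{Bu}. The gain comes from the shape of the boxes. A forward curve of length $K$ needs time at least $K^{1-p}r^p$ to travel a distance $r$. The Whitney cylinders along it fill a proportion of order $K^{-n}$ of a box with these dimensions.

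For the test function, the triangle inequality for $k$ replaces the Barenblatt solutions and the compactness argument of \cite{MOS}. A supremum of truncated distance functions then produces the finite set $F$. The example in (iii) is a network of tubes with dead ends. We find room for the dead ends with the form of the Lov\'asz local lemma used by Peres and Schlag \cite{PS}.

\subsection*{Literature on time-directed BMO and related distances}
Parabolic BMO goes back to Moser \cite{Mo}. Local John--Nirenberg inequalities are proved in \cite{Mo,FG,Ai,KMY}, and further characterizations appear in \cite{KYY}. For Euclidean H\"older domains in $\R^n$, Koskela and Rohde \cite{KR} bound the codimension of the boundary from below by a multiple of $K^{1-n}$. Lemma \ref{lem:layers} is a time-directed analogue of that result.

Action integrals with a potential appear in the Harnack inequality of Li and Yau \cite{LY}. Bounding the length of a Harnack chain by the cost of a path is a standard device for degenerate diffusions; see \cite{CP}. For $p=2$ and a half-space, a functional of the form \eqref{eq:k} occurs in Hung's work on the Dirichlet heat equation \cite{Hu}. The contribution of Theorem \ref{thm:chains} is the two-sided comparison in every open set.

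\subsection*{Plan of the paper}
Section \ref{sec:setup} develops the geometry and proves Theorem \ref{thm:chains}. Section \ref{sec:main} reduces Theorem \ref{thm:main}(i), (ii) and Theorem \ref{thm:orlicz} to three lemmas, which are proved in Sections \ref{sec:layers}--\ref{sec:nec}. Section \ref{sec:examples} contains the examples, including the proof of Theorem \ref{thm:main}(iii).

\section{Geometric set-up}\label{sec:setup}

The letters $c$, $C$ and the symbols $\lesssim$, $\sim$ refer to positive constants that depend only on $n$ and $p$, and on $A$ when chains are involved. Constants written $C_*$ may also depend on $\Omega$, $t_0$, $s_0$, $F$, $K$ and $D$. We write $f_E=\fint_Ef$.

The parabolic metric is $d((x,t),(y,s))=\max(|x-y|,|t-s|^{1/p})$. Its open balls $P=B(z,r)$ are called cylinders. We put $r(P)=r$ and $\lambda P=B(z,\lambda r)$, and
\[
P^\pm=P\pm(0,3r^p),\qquad \widetilde P=\operatorname{conv}(P^+\cup P^-),\qquad \lambda\widetilde P=\widetilde{\lambda P}.
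\]
The function $\delta$ is $1$-Lipschitz with respect to $d$. For $z=(x,t)\in\Op$ we also use
\[
\delta_0(z):=\dist(z,(\Op)^c)=\min\bigl(\delta(z),(t-t_0)^{1/p}\bigr).
\]

\begin{definition}[FIT chains, after \cite{MOS}]\label{def:chain}
A \emph{chain} is a sequence of cylinders $P_1,\dots,P_N$ with $A_3\widetilde P_j\subset\Omega$ for all $j$ and
\[
A_1^{-1}\le|P_{j+1}|/|P_j|\le A_1,\qquad |P_j^+\cap P_{j+1}^-|\ge A_2^{-1}|P_j\cup P_{j+1}|,\qquad j<N.
\]
Let $N_A(P,Q)$ be the least $N$ for which there is a chain with $P_1=P$ and $P_N=Q$. For points, let
\[
N_A(w,z):=\inf\{N_A(P,Q):w\in P^-,\ z\in Q^+\}.
\]
The set $\Omega$ is a \emph{$(t_0,A)$-FIT H\"older domain} if there are a cylinder $R_*\subset\Om$ and $K>0$ such that
\begin{equation}\label{eq:FIT}
\inf\{N_A(R_*,Q):z\in Q^+,\ Q\subset\Op\}\le K\log_2(1+1/\delta_0(z)),\qquad z\in\Op .
\end{equation}
\end{definition}

We always take $A_2>2$. Consecutive cylinders of a chain are disjoint, so $A_2=2$ would force $P_j^+=P_{j+1}^-$ and leave only vertical chains.

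The distance $k$ is invariant under translations and parabolic dilations, and it satisfies $k(w,z)\le k(w,\zeta)+k(\zeta,z)$. The function $k(w,\cdot)$ is upper semicontinuous, hence measurable. Indeed, an affine change of time and the addition of an affine function move the end point of a curve slightly, with a small change in length.

H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\gamma(\tau)-\gamma(\tau')|\le\ell(\gamma)^{1/p'}|\tau-\tau'|^{1/p}.
\end{equation}
If $s<t$ and $\delta\ge r$ on the segment from $w=(y,s)$ to $z=(x,t)$, then
\begin{equation}\label{eq:segment}
k(w,z)\le\Bigl(\frac{|x-y|^p}{t-s}\Bigr)^{\frac1{p-1}}+\frac{t-s}{r^p}.
\end{equation}
If $2\widetilde P\subset\Omega$, then $\delta\ge r(P)$ on $\widetilde P$. Therefore
\begin{equation}\label{eq:ten}
k(w,z)\le10\qquad\text{if } w\in P^-,\ z\in P^+,\ 2\widetilde P\subset\Omega.
\end{equation}

To turn a curve into a chain, we need a slowly varying time scale along it.

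\begin{definition}[Gauge]
A \emph{gauge} for a forward curve $\gamma:[s,t]\to\R^n$ is a $1$-Lipschitz function $h:[s,t]\to(0,\infty)$ such that $h(\tau)\le\delta(\gamma(\tau),\tau)^p$ for all $\tau$ and $|\dot\gamma|^{p'}\le1/h$ almost everywhere.
\end{definition}

\begin{lemma}\label{lem:gauge}
If $k(w,z)<\infty$, then some forward curve from $w$ to $z$ has a gauge $h$ with $\int1/h\lesssim k(w,z)$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(B(0,1/2))$ with $1_{B(0,1/4)}\le\phi\le1$. On $\Omega$ define
\[
V(x,t):=\int_\Omega\phi\Bigl(\frac{x-y}{\delta(y,s)},\frac{t-s}{\delta(y,s)^p}\Bigr)\frac{dy\,ds}{\delta(y,s)^{n+2p}} .
\]
Where the integrand is nonzero, we have $\delta(y,s)\sim\delta(x,t)$ and $d((x,t),(y,s))<\delta(x,t)$. The factor $\phi$ equals $1$ when this distance is less than $\delta(x,t)/5$. Hence $V$ is smooth and
\[
V\sim\delta^{-p},\qquad|\nabla_xV|\lesssim V^{1+1/p},\qquad|\partial_tV|\lesssim V^2 .
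\]
Setting $V=\infty$ on $\Omega^c$ gives a continuous map from $\R^{n+1}$ to $(0,\infty]$.

We minimize $\int(|\dot\gamma|^{p'}+V(\gamma,\tau))\,d\tau$ over forward curves from $w$ to $z$. The infimum is comparable to $k(w,z)$. A minimizing sequence has a subsequence that converges uniformly, and weakly in $W^{1,p'}$, to some $\gamma$. By weak lower semicontinuity and Fatou's lemma, the integral for $\gamma$ is at most the infimum.

Suppose that $(\gamma(\tau_*),\tau_*)\notin\Omega$ for some $\tau_*$. Since $\gamma$ is H\"older continuous of order $1/p$, the function $V(\gamma(\tau),\tau)$ is then bounded below by a multiple of $|\tau-\tau_*|^{-1}$, which is not integrable. So $\gamma$ is a forward curve and a minimizer.

Let $v=|\dot\gamma|^{p'-2}\dot\gamma$. The Euler--Lagrange equation $p'\dot v=\nabla_xV(\gamma,\tau)$ shows that $v\in C^1$, and so $\dot\gamma=|v|^{p-2}v$ is continuous. The integrand $a=|v|^p+V(\gamma,\tau)$ is therefore $C^1$, and
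\[
|\dot a|=|p\,\dot\gamma\cdot\nabla_xV+\partial_tV|\lesssim a^{1/p'}a^{1+1/p}+a^2\lesssim a^2 .
\]
Thus $h=c/a$ is a gauge when $c$ is small, and $\int1/h\lesssim k(w,z)$.
\end{proof}

\begin{lemma}\label{lem:discrete}
There is $\eps=\eps(n,p,A)\in(0,1/2)$ with the following property. Let $\gamma$ be a forward curve from $w$ to $z$ with a gauge $h$. Divide its time interval into consecutive closed intervals $I_1,\dots,I_N$ such that the numbers $\alpha_j=\int_{I_j}1/h$ satisfy
\[
\alpha_j\le\eps,\qquad|\log(\alpha_{j+1}/\alpha_j)|\le\eps .
\]
Let $m_j$ be the midpoint of $I_j$, let $6r_j^p=|I_j|$, and let $P_j=B((\gamma(m_j),m_j),r_j)$. Then $(P_j)$ is a chain, and
\[
B(w,r_1/2)\subset P_1^-,\qquad B(z,r_N/2)\subset P_N^+,\qquad 6r_j^p\le\min_{I_j}h .
\]
\end{lemma}

\begin{proof}
Since $|(\log h)'|\le1/h$, the oscillation of $\log h$ on $I_j$ is at most $\eps$. Hence
\[
e^{-\eps}\alpha_jh(\tau)\le|I_j|\le e^{\eps}\alpha_jh(\tau),\qquad\tau\in I_j .
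\]
This gives the last assertion, as well as $|\log(r_{j+1}/r_j)|\le3\eps$ and $r_j\le\eps^{1/p}\delta(\gamma(m_j),m_j)$. The conditions involving $A_1$ and $A_3$ follow for small $\eps$.

By H\"older's inequality, the oscillation of $\gamma$ on $I_j$ is at most $\alpha_j^{1/p'}|I_j|^{1/p}\le6\eps^{1/p'}r_j$. The centers of $P_j^\pm$ lie at the end times of $I_j$. They are therefore within $6\eps^{1/p'}r_j$ of the points of the graph at those times. For small $\eps$ this proves the two inclusions. It also shows that $|P_j^+\cap P_{j+1}^-|/(|P_j|+|P_{j+1}|)\to1/2$ uniformly as $\eps\to0$. The condition involving $A_2>2$ follows.
\end{proof}

All chains issuing from a base point can be given the same first cylinder.

\begin{lemma}\label{lem:central}
For each $w\in\Om$ there are a cylinder $R_w$ with $\widetilde R_w\Subset\Om$ and a constant $C_w$ with the following property. If $z\in\Op$, $k(w,z)<\infty$ and $0<\sigma\le1$, then some cylinder $Q$ satisfies
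\[
6r(Q)^p\le\sigma,\qquad B(z,r(Q)/2)\subset Q^+,\qquad N_A(R_w,Q)\le C\Bigl(k(w,z)+\log\frac1\sigma\Bigr)+C_w .
\]
\end{lemma}

\begin{proof}
Write $w=(y,s)$ and $z=(x,t)$. Take $\gamma$ and $h$ from Lemma \ref{lem:gauge}, and let $L=\int_s^t1/h$. From $h(\tau)\le h(s)+\tau-s$ we get $t-s\le e^Lh(s)$. Consequently
\begin{equation}\label{eq:start}
t-s\le e^L\delta(w)^p,\qquad 1/h(s)\le e^L/(t_0-s).
\end{equation}
Let $T=(\delta(w)/2)^p$, and extend $\gamma$ by the constant $y$ to $[s-T,s]$. The function
\[
\tilde h(\tau)=\min\bigl\{h(\max(\tau,s))+(s-\tau)_+,\ T/4+(\tau-s)_+,\ \sigma+t-\tau\bigr\}
\]
is a gauge for the extended curve, and $\tilde h=T/4$ on $[s-T,s-T/4]$. Thus $\tilde L:=\int_{s-T}^t1/\tilde h\ge3$. Integrating the reciprocals of the three functions separately and using \eqref{eq:start}, we find
\begin{align*}
\tilde L&\le L+\log\Bigl(1+\frac T{h(s)}\Bigr)+4+\log\Bigl(1+\frac{4(t-s)}T\Bigr)+\log\Bigl(1+\frac{t-s+T}\sigma\Bigr)\\
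&\le4L+\log(1/\sigma)+C_w .
\end{align*}

Choose $I_1=[s-T,s-T+\eps T/4]$, so that $\alpha_1=\eps$. Divide the remaining interval into $\lceil(\tilde L-\eps)/\eps\rceil$ parts with equal values of $\alpha_j$. Since $\tilde L-\eps\ge1$, this common value lies in $[\eps/(1+\eps),\eps]$. Lemma \ref{lem:discrete} gives a chain with at most $1+\tilde L/\eps$ cylinders. Its first cylinder $R_w$ does not depend on $z$ or $\sigma$, and $\widetilde R_w\Subset B(w,\delta(w))\cap\{\tau<s\}$. Its last cylinder $Q$ has $6r(Q)^p\le\tilde h(t)\le\sigma$.
\end{proof}

The next lemma shows that the artificial boundary $\{t=t_0\}$ can be ignored.

\begin{lemma}\label{lem:delta}
Let $F\subset\Om$ be finite and $K\ge1$. If $k(F,z)\le K\log(D/\delta_0(z))$ on $\Op$, then \eqref{eq:H} holds with the same $F$, the constant $CK$, and another $D$.
\end{lemma}

\begin{proof}
Let $z=(x,t)\in\Op$ and $r=\delta(z)$. The hypothesis forces $\delta_0\le D$ on $\Op$. At the point $(x,t+(r/2)^p)$ this gives $r\le2D$. Put $\rho=\theta r^2$ and $L=1+K\log(D/\rho)$. We can fix $\theta>0$, independent of $r\in(0,2D]$, so small that
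\[
\rho\le D,\qquad4L\rho\le r,\qquad F\subset\Omega^-_{t_0-\rho^p}.
\]
Then $\delta_0(x,t+\rho^p)\ge\rho$, so a forward curve $\gamma$ of length at most $L$ joins $F$ to $(x,t+\rho^p)$. By \eqref{eq:holder},
\[
|\gamma(t-\rho^p)-x|\le2L^{1/p'}\rho\le r/2.
\]
Follow $\gamma$ until time $t-\rho^p$ and then go straight to $z$. By \eqref{eq:segment} we obtain $k(F,z)\lesssim L\le2K\log(1/r)+C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
Let $(P_j)_{j=1}^N$ be a chain with $w\in P_1^-$ and $z\in P_N^+$. Choose a point in each set $P_j^+\cap P_{j+1}^-$ and apply \eqref{eq:ten}. This gives $k(w,z)\le10N$. Conversely, if $k(w,z)<\infty$, take the curve from Lemma \ref{lem:gauge} and apply Lemma \ref{lem:discrete} with $N=\lceil\eps^{-1}\int1/h\rceil$ and equal $\alpha_j$. This gives $N_A(w,z)\lesssim1+k(w,z)$.

Assume \eqref{eq:FIT}, and let $w$ be the center of $R_*^-$. Since $N_A\ge1$, the function $\delta_0$ is bounded. With $D=1+\sup\delta_0$ we get $k(w,z)\le15K\log(D/\delta_0(z))$, and Lemma \ref{lem:delta} gives \eqref{eq:H}.

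Finally, assume \eqref{eq:H} with $F=\{w\}$. Then $\delta_0\le\delta\le D$ on $\Op$. Apply Lemma \ref{lem:central} with $\sigma=\min(1,t-t_0)$. This choice ensures $Q\subset\Op$, and \eqref{eq:FIT} follows with $R_*=R_w$ and some constant.
\end{proof}

We end the section with an upper bound for $k$ inside a tube.

\begin{lemma}\label{lem:tube}
Let $\gamma:(a,b)\to\R^n$ be locally Lipschitz and let $\rho:(a,b)\to(0,1]$. Suppose that $\rho^p$ is $1$-Lipschitz, that $|\dot\gamma|\le6\sqrt n\,\rho^{1-p}$, and that
\[
U(\gamma,\rho):=\{(y,\tau):a<\tau<b,\ |y-\gamma(\tau)|<\rho(\tau)\}\subset\Omega .
\]
Let $w=(\gamma(s),s)$ and $z=(x,t)\in U(\gamma,\rho)$, where $s\ge a+1$ and $1\le t-s\le4$. Let $M\ge1$ satisfy $t-\tau\le M\rho(\tau)^p$ on $[s,t]$, and put $\sigma=\min(1,M^{1-p}\delta(z)^p)$. Then
\[
k(w,z)\lesssim M+\log\frac1\sigma+\int_s^{t-\sigma}\frac{d\tau}{\rho^p}\lesssim M\log\frac4\sigma .
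\]
\end{lemma}

\begin{proof}
Write $x=\gamma(t)+\rho(t)\xi$ with $|\xi|<1$. On $[s,t]$ put
\[
\mu(\tau)=\min\bigl(\rho(\tau),(t-\tau)^{1/p}\bigr),\qquad\beta=\gamma+(\rho-\mu)\xi .
\]
Then $\beta$ joins $w$ to $z$, and $|\beta-\gamma|\le\rho-\mu$ and $|\dot\beta|\lesssim\mu^{1-p}$.

Let $c$ be small. Within time $(c\mu(\tau))^p$ of $\tau$, both $\gamma$ and $\rho$ change by at most $Cc\mu(\tau)$. Hence the cylinder of radius $c\mu(\tau)$ about $(\beta(\tau),\tau)$ lies in the tube. It follows that
\[
|\dot\beta|^{p'}+\delta(\beta,\tau)^{-p}\lesssim\mu^{-p}\le\rho^{-p}+\frac1{t-\tau}\le\frac{2M}{t-\tau}.
\]
For $0<\theta<1$, integration gives $|\beta(t-\theta\sigma)-x|\lesssim M^{1/p'}(\theta\sigma)^{1/p}\le\theta^{1/p}\delta(z)$. Fix $\theta=\theta(n,p)$ so small that the point $(\beta(t-\theta\sigma),t-\theta\sigma)$ lies in $B(z,\delta(z)/2)$. By \eqref{eq:segment}, the segment from this point to $z$ has length $\lesssim M$. The part of $\beta$ over $[t-\sigma,t-\theta\sigma]$ also has length $\lesssim M$. Integrating the displayed bound over $[s,t-\sigma]$ completes the proof.
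\end{proof}

\section{The main line of the proof}\label{sec:main}

We use the same seminorm as \cite{MOS}.

\begin{definition}
The class $\pbmo(\Omega)$ consists of all $f\in L^1_{\rm loc}(\Omega)$ with
\[
\|f\|_{\pbmo(\Omega)}:=\sup_{\widetilde P\subset\Omega}\ \inf_{c\in\R}\Bigl(\fint_{P^+}(f-c)_++\fint_{P^-}(f-c)_-\Bigr)<\infty .
\]
\end{definition}

The first lemma is the source of the power $n+1$. It is proved in Section \ref{sec:layers}.

\begin{lemma}\label{lem:layers}
Assume \eqref{eq:H}, and let $L_m=\{z\in\Op:De^{-m}<\delta(z)\le De^{1-m}\}$ for $m\ge1$. Then
\[
|L_m|\le C_*m^{n+1}\exp(-cK^{-n}m).
\]
\end{lemma}

The second lemma compares the distribution of any $f$ with that of $k(F,\cdot)$. It needs no assumption on $\Omega$ and is proved in Section \ref{sec:level}. From now on $A=(3,3,8\sqrt n)$, and $R_w$ is the cylinder of Lemma \ref{lem:central}.

\begin{lemma}\label{lem:level}
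Let $F\subset\Om$ be finite and nonempty. There are $C_1=C_1(n,p)$ and $C_*$ with the following property. Let $\|f\|_{\pbmo(\Omega)}\le1$, and put
\[
c_f=\max_{w\in F}f_{R_w^-},\qquad g=(f-c_f-C_*)_+/C_1 .
\]
Then, for all $\lambda\ge0$,
\[
|\Op\cap\{g>\lambda\}|\le|\Op\cap\{k(F,\cdot)>\lambda\}|+Ce^{-\lambda}|\Op| .
\]
\end{lemma}

Let $\Phi$ be as in Theorem \ref{thm:orlicz}. Integrating this estimate against $d\Phi(\eta\lambda)$ gives
\begin{equation}\label{eq:integrated}
\int_{\Op}\Phi(\eta g)\le\int_{\Op}\Phi(\eta k(F,\cdot))+C|\Op|\int_0^\infty\Phi(\eta\lambda)e^{-\lambda}\,d\lambda .
\end{equation}

The third lemma produces the base points. It is proved in Section \ref{sec:nec}.

\begin{lemma}\label{lem:nec}
There is $C_2=C_2(n,p)$ with the following property. Let $\Phi$ be as in Theorem \ref{thm:orlicz}, and let $(\eta_j)$ be a sequence of positive numbers. Suppose that
\[
\liminf_{j\to\infty}\int_{\Op}\Phi(\eta_jf)<\infty\qquad\text{for all $f\ge0$ with }\|f\|_{\pbmo(\Omega)}\le1 .
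\]
Then there are $j$, $b\ge0$ and a finite set $F\subset\Om$ such that $\Phi\bigl(\eta_j(k(F,\cdot)-b)_+/C_2\bigr)\in L^1(\Op)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
(i) Choose $s_0$ with $F\subset\Omega':=\Omega_{s_0}^+$. Passing from $\Omega$ to $\Omega'$ increases the integrand in \eqref{eq:k} by at most $1/(\tau-s_0)$. Since $\delta\le D$ on $\Op$, every $z=(x,t)\in\Op$ satisfies $t-t_0\le D^pk(F,z)$. Therefore
\[
k_{\Omega'}(F,z)\le k(F,z)+\log(t-s_0)+C_*\le2k(F,z)+C_* .
\]
So $\Omega'$ satisfies \eqref{eq:H} with constant $2K$, and we may assume $\Omega=\Omega'$.

The layers $L_m$ cover $\Op$, and $k(F,\cdot)\le Km$ on $L_m$. By Lemma \ref{lem:layers},
\[
|\Op|\le\int_{\Op}e^{\eta k(F,\cdot)}\le C_*\sum_{m\ge1}m^{n+1}e^{(\eta K-cK^{-n})m}<\infty
\]
when $\eta\le1/2$ is a small multiple of $K^{-n-1}$. Now apply \eqref{eq:integrated} with $\Phi=\exp$, and note that $(f-c_f)_+\le C_1g+C_*$. The cylinders $B_i$ are the $R_w^-$, $w\in F$.

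(ii) Apply Lemma \ref{lem:nec} to $\Omega'=\Omega_{s_0}^+$ with $\Phi=\exp$. Take $\eta_j=1/j$ in general, and $\eta_j=\eta$ if $\eta$ is independent of $f$. Since $k_\Omega\le k_{\Omega'}$, we obtain a finite set $F\subset\Om$ and $\theta=\eta_j/C_2$ with $e^{\theta k(F,\cdot)}\in L^1(\Op)$.

Given $z\in\Op$, let $P$ be the cylinder of radius $\delta_0(z)/11$ for which $z$ is the center of $P^+$. Then $2\widetilde P\subset\Op$, and \eqref{eq:ten} gives
\[
\delta_0(z)^{n+p}e^{\theta k(F,z)}\lesssim e^{10\theta}\int_{P^-}e^{\theta k(F,\cdot)}\le e^{10\theta}\int_{\Op}e^{\theta k(F,\cdot)} .
\]
Thus $k(F,z)\le(n+p)\theta^{-1}\log(D/\delta_0(z))$ for some $D$. Lemma \ref{lem:delta} gives \eqref{eq:H} with constant $C\max(1,1/\theta)$.

The proof of Lemma \ref{lem:delta} does not use the restriction $K\ge1$, so it also gives the bound with constant $C/\theta$. We may therefore take $K=\max(1,C/\theta)$.
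\end{proof}

\begin{rem}
Part (i), applied to $f/\|f\|$, gives \eqref{eq:MOS} for functions of nonzero seminorm. That statement in turn implies the hypothesis of (ii). To treat a function of seminorm zero, first add a large multiple of some $1_{P^+}$ with $\widetilde P\subset\Omega_{s_0}^+$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:orlicz}]
Since $\Phi\ge1$, each condition implies $|\Op|<\infty$. The inequality $\Phi((a+b)/2)\le\Phi(a)+\Phi(b)$ therefore lets us absorb additive constants by halving $\eta$. The first condition implies the second by Lemma \ref{lem:nec} with $\eta_j=1/j$. The second implies the first by \eqref{eq:integrated}, whose last integral is finite for small $\eta$.
\end{proof}

\section{Proof of Lemma \ref{lem:layers}: Sharp outer layer decay}\label{sec:layers}

By scaling we may assume $D=1$, so that $\delta\le1$ on $\Op$. Put $M=8p^{p'}K$.

\textit{Step 1: localization.}
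Let $z=(x,t)\in L_m$, and choose a forward curve $\gamma$ from $F$ to $z$ with $\ell(\gamma)<Km$. Then $t-t_0\le Km$. By \eqref{eq:holder}, all points of $\Omega$ within distance $2M$ of the graph of $\gamma$ lie in
\[
W:=\{(y,s)\in\Omega:|y|\le C_*m,\ |s|\le C_*m\}.
\]
Since $|W|\le C_*m^{n+1}$, it suffices to treat large $m$. We assume that $m\ge2$ and that all base points precede the time $t_0-e^{-m/4}$.

\textit{Step 2: good time scales.}
For $0<\sigma\le e^{-m/4}$ write $\delta_\sigma=\delta(\gamma(t-\sigma),t-\sigma)$ and
\[
b(\sigma)=\Bigl(\frac{|\gamma(t-\sigma)-x|}\sigma\Bigr)^{p'}+\delta_\sigma^{-p}.
\]
Hardy's inequality gives $\int b\,d\sigma\le p^{p'}Km=Mm/8$. The interval $[e^{-m/2},e^{-m/4}]$ has measure $m/4$ with respect to $d\sigma/\sigma$. By Chebyshev's inequality, its subset $\Sigma$ on which $\sigma b(\sigma)\le M$ satisfies
\begin{equation}\label{eq:good}
\int_\Sigma\frac{d\sigma}\sigma\ge\frac m8 .
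\end{equation}
For $\sigma\in\Sigma$ we have $\delta(z)^p\le e^{1-m}\le\sigma$. Together with the Lipschitz continuity of $\delta$, this gives
\begin{equation}\label{eq:goodscale}
|\gamma(t-\sigma)-x|\le M^{1/p'}\sigma^{1/p},\qquad(\sigma/M)^{1/p}\le\delta_\sigma\le2M^{1/p'}\sigma^{1/p}.
\end{equation}

\textit{Step 3: a Marcinkiewicz type integral.}
For $z=(x,t)\in\R^{n+1}$ and $\zeta=(y,s)\in W$, write $\sigma=t-s$ and define
\[
G(z,\zeta)=\frac1{M^n\delta(\zeta)^n\sigma}\quad\text{if}\quad0<\sigma\le M(2\delta(\zeta))^p\ \text{ and }\ |x-y|\le2M^{1/p'}\sigma^{1/p}.
\]
Put $G(z,\zeta)=0$ otherwise, and let $S(z)=\int_WG(z,\zeta)\,d\zeta$.

Let $z\in L_m$ and $\sigma\in\Sigma$, and let $\zeta=(y,t-\sigma)$ with $|y-\gamma(t-\sigma)|<\delta_\sigma/2$. Then $\zeta\in W$ and $\delta_\sigma/2\le\delta(\zeta)\le2\delta_\sigma$. By \eqref{eq:goodscale}, both conditions in the definition of $G$ hold. Integrating first in $y$ and then using \eqref{eq:good}, we get
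\begin{equation}\label{eq:Slower}
S(z)\gtrsim M^{-n}\int_\Sigma\frac{d\sigma}\sigma\gtrsim K^{-n}m,\qquad z\in L_m .
\end{equation}

\textit{Step 4: the distribution of $S$.}
For $\psi\ge0$, let $\mathcal M\psi(y,s)$ be the supremum of the averages of $\psi$ over the sets
\[
\{(x,t):|x-y|\le2M^{1/p'}\sigma^{1/p},\ |t-s|\le\sigma\},\qquad\sigma>0 .
\]
A dilation in space alone turns $\mathcal M$ into the centered Hardy--Littlewood operator of the metric $d$. Hence its norm on $L^{q'}$ is at most $Cq$ for $q\ge2$, uniformly in $M$.

Fix $\zeta\in W$, and split the range of $\sigma$ at the points $\sigma_i=2^{-i}M(2\delta(\zeta))^p$, $i\ge0$. We obtain
\[
\int G(z,\zeta)\psi(z)\,dz\lesssim\sum_{i\ge0}\frac{M^{n/p'}\sigma_i^{n/p}}{M^n\delta(\zeta)^n}\,\mathcal M\psi(\zeta)
\lesssim\sum_{i\ge0}2^{-in/p}\mathcal M\psi(\zeta)\lesssim\mathcal M\psi(\zeta).
\]
Therefore $\int S\psi\lesssim\int_W\mathcal M\psi$. By duality, $\|S\|_q\le C_3q|W|^{1/q}$ for $q\ge2$, where $C_3=C_3(n,p)$. Chebyshev's inequality with $q=\lambda/(eC_3)$ gives
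\[
|\{S\ge\lambda\}|\le|W|e^{-\lambda/(eC_3)},\qquad\lambda\ge2eC_3 .
\]
By \eqref{eq:Slower}, the lemma follows for large $m$ on taking $\lambda=cK^{-n}m$. \qed

\section{Proof of Lemma \ref{lem:level}: Level set estimate}\label{sec:level}

In this section $\|f\|_{\pbmo(\Omega)}\le1$. We begin with the usual estimate along a chain; compare \cite[Section 5]{MOS}. For sets $E,E'\Subset\Omega$ of positive measure put
\[
\omega(E,E')=\fint_E\fint_{E'}(f(z')-f(z))_+\,dz'\,dz .
\]
This quantity satisfies the triangle inequality, and $\omega(P^-,P^+)\le1$ if $2\widetilde P\subset\Omega$.

Given a chain $(P_j)_{j=1}^N$, let $E_0=P_1^-$ and $E_N=P_N^+$, and let $E_j=P_j^+\cap P_{j+1}^-$ for $0<j<N$. The sets $E_{j-1}\subset P_j^-$ and $E_j\subset P_j^+$ have measure at least $|P_j|/3$. Hence $\omega(E_{j-1},E_j)\le9$, and so
\begin{equation}\label{eq:chain}
\omega(P_1^-,P_N^+)\le9N,\qquad f_{E_{N-1}}\le f_{P_1^-}+9N .
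\end{equation}

The local John--Nirenberg inequality of \cite{KMY} is stated for rectangles
\[
R=\{|y-x|_\infty\le L\}\times(t-L^p,t+L^p).
\]
Let $R^\pm(\alpha)$ be the part of $R$ where $\pm(\tau-t)>\alpha L^p$. We use the following consequence of \cite[Theorem 3.1]{KMY}, with $q=1$ and time lags $1/4$ and $1/2$. Suppose that $H>0$ and that all rectangles $R'\subset R$ satisfy
\begin{equation}\label{eq:rect}
\inf_{c\in\R}\Bigl(\fint_{(R')^+(1/4)}(f-c)_++\fint_{(R')^-(1/4)}(f-c)_-\Bigr)\le H .
\end{equation}
Then there is $c_R\in\R$ such that, for both signs,
\begin{equation}\label{eq:JN}
|R^\pm(1/2)\cap\{(f-c_R)_\pm>\lambda\}|\le Ce^{-c\lambda/H}|R|,\qquad\lambda\ge0 .
\end{equation}
We transfer this to cylinders.

\begin{proposition}\label{prop:local}
Let $8\sqrt n\,\widetilde Q\subset\Omega$, and let $E\subset Q^-$ satisfy $|E|\ge|Q|/3$. Then
\[
|Q^+\cap\{f>f_E+C\lambda\}|\lesssim e^{-\lambda}|Q|,\qquad\lambda\ge0 .
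\]
\end{proposition}

\begin{proof}
Let $R$ be the rectangle concentric with $Q$ with $L^p=4r(Q)^p$. Then $Q^\pm\subset R^\pm(1/2)$ and $|R|\sim|Q|$, and $\delta\ge L$ on $R$.

Let $R'\subset R$ have center $w$ and size $L'$, and let $z\in(R')^+(1/4)$. The segment from $w$ to $z$ has the constant gauge $(4\sqrt n)^{-p'}(L')^p$. Divide it into $N(n,p)$ equal parts and apply Lemma \ref{lem:discrete}. The resulting chain has radii comparable to $L'$. By \eqref{eq:chain}, there is a fixed small $c$ such that
\[
\omega(B(w,cL'),B(z,cL'))\lesssim1 .
\]
Boundedly many of the cylinders $B(z,cL')$ cover $(R')^+(1/4)$. Hence the average of $(f-f_{B(w,cL')})_+$ over this set is at most $C$. The same argument, with segments ending at $w$, bounds the average of $(f-f_{B(w,cL')})_-$ over $(R')^-(1/4)$.

Thus \eqref{eq:rect} holds with $H=C$. Integrating \eqref{eq:JN} with the minus sign gives $c_R\le f_E+C$. The claim now follows from \eqref{eq:JN} with the plus sign.
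\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
Let $X=\Op\cap\{k(F,\cdot)\le\lambda\}$ and $z\in X$. Lemma \ref{lem:central} with $\sigma=1$ gives a chain from some $R_w$, $w\in F$, to a cylinder $Q_z$ of radius $r_z\le1$. This chain has $N\le C\lambda+C_*$ members, and $B(z,r_z/2)\subset Q_z^+$. Apply \eqref{eq:chain}, and Proposition \ref{prop:local} with $E=E_{N-1}$. If $C_1$ and $C_*$ in the definition of $g$ are large enough, we obtain
\[
|Q_z^+\cap\{g>\lambda\}|\lesssim e^{-\lambda}|Q_z| .
\]

The $5r$-covering lemma gives points $z_i\in X$ such that the cylinders $B(z_i,r_{z_i}/10)$ are disjoint and the cylinders $Q_{z_i}^+$ cover $X$. The upper half of each $B(z_i,r_{z_i}/10)$ lies in $\Op$. Therefore
\[
|X\cap\{g>\lambda\}|\lesssim e^{-\lambda}\sum_i|Q_{z_i}|\lesssim e^{-\lambda}|\Op| .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:nec}: Necessity without connectivity}\label{sec:nec}

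We first show that functions which are Lipschitz with respect to $k$ belong to $\pbmo$.

\begin{lemma}\label{lem:lip}
Let $u:\Omega\to\R$ be measurable and locally bounded. Suppose that
\begin{equation}\label{eq:lip}
u(z)\le u(w)+k(w,z),\qquad w,z\in\Omega .
\end{equation}
Then $\|u\|_{\pbmo(\Omega)}\le C_2$, where $C_2=C_2(n,p)$.
\end{lemma}

\begin{proof}
Let $\widetilde P\subset\Omega$. By translation and scaling we may assume $P=B(0,1)$. Then $\widetilde P$ is the tube over $(-4,4)$ with $\gamma=0$ and $\rho=1$. Lemma \ref{lem:tube} with $M=4$ gives
\[
(u(z)-u(0))_+\le k(0,z)\lesssim\log\frac4{\dist(z,\widetilde P^c)},\qquad z\in P^+ .
\]
After reflection in time, the same lemma gives this bound for $(u(z)-u(0))_-\le k(z,0)$, $z\in P^-$. The logarithm is integrable over $\widetilde P$, so we may take $c=u(0)$ in the seminorm.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nec}]
\textit{Step 1: finitely many base points suffice.}
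Let $X_1\subset X_2\subset\cdots$ be nonempty compact subsets of $\Omega$ whose interiors cover $\Omega$. Cover $X_j$ by finitely many cylinders $P^+$ with $2\widetilde P\subset\Omega$. Let $F_j$ consist of the centers of the corresponding $P^-$. By \eqref{eq:ten}, we have $k(F_j,\cdot)\le10$ on $X_j$.

Suppose that $\int_{\Op}\Phi(\eta_jk(F_j,\cdot)/C_2)=\infty$ for every $j$. By monotone convergence there are $M_j<\infty$ such that the functions $u_j=\min(k(F_j,\cdot),M_j)$ satisfy
\[
\int_{\Op}\Phi(\eta_ju_j/C_2)\ge j .
\]
Let $u=\sup_ju_j$. Each $u_j$ satisfies \eqref{eq:lip}, and hence so does $u$. On $X_j$ we have $u\le\max(10,M_1,\dots,M_j)$, so $u$ is locally bounded. By Lemma \ref{lem:lip}, the function $f=u/C_2\ge0$ has seminorm at most $1$. But $\int_{\Op}\Phi(\eta_jf)\ge j$ for all $j$, contrary to the hypothesis. Thus for some $j$,
\begin{equation}\label{eq:finite}
\int_{\Op}\Phi(\eta_jk(F_j,\cdot)/C_2)<\infty .
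\end{equation}

\textit{Step 2: the base points can be moved before $t_0$.}
By \eqref{eq:finite}, the function $k(F_j,\cdot)$ is finite almost everywhere in $\Op$. Each $z\in\Op$ lies in some $P^+$ with $2\widetilde P\subset\Op$. So \eqref{eq:ten} shows that $k(F_j,\cdot)$ is finite everywhere in $\Op$.

In particular, each point of $F_j\cap\Op$ is at finite distance from a strictly earlier point of $F_j$. After finitely many such steps we arrive at a point of $F_j$ whose time is at most $t_0$. That point is reached by a short vertical segment from a point of $\Om$. Hence there is a finite set $F\subset\Om$ with $b:=\max_{w\in F_j}k(F,w)<\infty$. Then $(k(F,\cdot)-b)_+\le k(F_j,\cdot)$, and \eqref{eq:finite} completes the proof.
\end{proof}

\section{Examples of domains}\label{sec:examples}

\subsection*{Example 1: One base point is not enough}
Let $t_0=-2$ and $\Omega=U_+\cup U_-$, where
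\[
U_\pm=\{(x,t):-4<t<1,\ |x\mp te_1|<1\}.
\]
Both $\Omega$ and $\Op$ are bounded and connected. Lemma \ref{lem:tube} with $\rho=1$ and $M=4$ gives \eqref{eq:H} with $F=\{(3e_1,-3),(-3e_1,-3)\}$. Thus \eqref{eq:MOS} holds.

The two tubes are disjoint for $t\le-1$. A forward curve that starts in one of them before $t_0$ cannot reach a point of the other with $-2<t<-1$. By Theorem \ref{thm:chains}, $\Omega$ is not a $(t_0,A)$-FIT H\"older domain.

\subsection*{Example 2: The bound in Theorem \ref{thm:main}(ii) is sharp}
Let $K\ge3$ and $t_0=-1$. Let $\Omega$ be the tube over $(-3,0)$ with $\gamma=0$ and $\rho(t)^p=|t|/K$, and let $w=(0,-2)$. Lemma \ref{lem:tube} with $M=K$ gives $k(w,\cdot)\le CK\log(1/\delta)+C_*$ on $\Op$.

On $\Op$ we also have $\delta(x,t)\gtrsim\rho(t)-|x|$, so $\delta^{-1/2}$ is integrable there. By \eqref{eq:integrated}, the hypothesis of Theorem \ref{thm:main}(ii) holds with $s_0=-\infty$ and $\eta=c/K$.

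On the other hand, $\delta\le\rho$. Every forward curve from $\Om$ to $(0,t)\in\Op$ therefore has length at least $K\log(1/|t|)$. Letting $t\to0$ shows that \eqref{eq:H} fails for every constant smaller than $pK$.

\subsection*{Example 3: The power $n+1$ is sharp}
We prove Theorem \ref{thm:main}(iii), with $t_0=-1$ after a translation. Let $K$ be large in terms of $n$ and $p$. The constants $c_K$ and $C_K$ below depend only on $n$, $p$ and $K$. For $j\ge0$ put
\[
\rho_j=(2^{-j}/K)^{1/p},\qquad\Lambda_j=K\rho_j,\qquad\|(x,t)\|_j=\max(|x|/\Lambda_j,\,2^j|t|).
\]

\textit{Step 1: the network.}
For $z=(x,t)\in\R^{n+1}$ define $z_j=(x_j,\tau_j)$ by
\[
x_j=\Lambda_j\lfloor x/\Lambda_j\rfloor,\qquad\tau_j=2^{-j}(\lfloor2^jt\rfloor-1),
\]
where the integer part is taken in each coordinate. Then
\begin{equation}\label{eq:nodes}
\begin{gathered}
2^{-j}\le t-\tau_j<2^{1-j},\qquad\tau_{j+1}-\tau_j\in\{2^{-j-1},2^{-j}\},\\
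|x-x_j|\le\sqrt n\,\Lambda_j,\qquad|x_{j+1}-x_j|\le\sqrt n\,\Lambda_j .
\end{gathered}
\end{equation}
The segments $[z_j,z_{j+1}]$ and $[z_j,z]$ thus have speed at most $2\sqrt n\,\rho_j^{1-p}$.

Let $\Gamma_j$ be the union of the segments $[z_j,z_{j+1}]$ over all $z$. Their end points lie in two lattices, and a unit ball of $\|\cdot\|_j$ meets boundedly many of them. By the speed bound, the time slices of the $C\rho_j$-neighborhood of one segment have diameter $\lesssim\rho_j$. This neighborhood therefore has measure
\begin{equation}\label{eq:thin}
\lesssim\rho_j^n2^{-j}=K^{-n}\Lambda_j^n2^{-j}.
\end{equation}

\textit{Step 2: many points avoid the network.}
A \emph{$j$-cell} is the product of a half-open dyadic cube with side in $(\rho_j/2,\rho_j]$ and a half-open dyadic interval with length in $(\rho_j^p/2,\rho_j^p]$. The partitions into $j$-cells are nested. Let $J=\lceil p\log_2(2K^2)\rceil$. For $j\ge J$, a $(j-J)$-cell has side at least $K\Lambda_j$ and duration at least $K2^{-j}$.

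Let $Y_0=[0,\Lambda)^n\times[0,1)$, where $\Lambda$ is the power of two in $(\Lambda_0/2,\Lambda_0]$. Suppose that $Y_j$ has been defined. If $j<J$, put $Z_j=\varnothing$. If $j\ge J$, let $Z_j$ be a maximal subset of $Y_j$ whose points have mutual $\|\cdot\|_j$-distance at least $K$. Let $G_j$ be the union of the $j$-cells that contain a point $\zeta$ with
\[
\dist(\zeta,\Gamma_j)\le4\rho_j\qquad\text{or}\qquad\|\zeta-z\|_j\le3\sqrt n\ \text{ for some }z\in Z_j .
\]
Put $Y_{j+1}=Y_j\setminus G_j$.

Let $X=Y_0$ if $j<J$, and let $X$ be any $(j-J)$-cell if $j\ge J$. By \eqref{eq:thin}, the cells of the first kind occupy a proportion $\lesssim K^{-n}$ of $X$. By the separation of $Z_j$, those of the second kind occupy a proportion $\lesssim K^{-n-1}$. For $i=\max(j-J+1,0)$, the set $Y_i$ is a disjoint union of such sets $X$. Hence
\[
|G_j\cap Y_i|\le\kappa|Y_i|,\qquad\kappa:=CK^{-n}.
\]

For large $K$ we have $4\kappa J\le1$. As in \cite[Lemma 2.1]{PS}, induction now gives $|Y_{j+1}|\ge(1-2\kappa)|Y_j|$. Indeed, if this holds for all smaller indices, then $|Y_j|\ge(1-2\kappa)^J|Y_i|\ge|Y_i|/2$, and so $|G_j\cap Y_j|\le2\kappa|Y_j|$.

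By maximality, the $\|\cdot\|_m$-balls of radius $K$ centered in $Z_m$ cover $Y_m$ for $m\ge J$. It follows that
\begin{equation}\label{eq:count}
\rho_m^{n+p}\,\#Z_m\ge c_Ke^{-4\kappa m},\qquad m\ge J .
\end{equation}
The sets $Z_m$ are finite. They are pairwise disjoint because $Z_m\subset Y_m\setminus Y_{m+1}$.

\textit{Step 3: the domain.}
Let $z=(x,t)\in Z_m$, and note that $z_0=(0,-1)$. Let $\gamma_z$ be the function on $(-3,t+\rho_m^p)$ whose graph is the polygonal line through
\[
(0,-3),\ z_0,\ z_1,\ \dots,\ z_m,\ z,\ (x,t+\rho_m^p).
\]
On the same interval define $\rho_z$ by
\[
\rho_z(\tau)^p=\eps_m+\frac{(t-\tau)_+}K,\qquad\eps_m=\frac{\rho_m^p}{Km}.
\]
Then $\rho_z\le1$. If $j\le m$ and $\tau\ge\tau_j$, then $\rho_z(\tau)^p\le3\rho_j^p$. Hence $|\dot\gamma_z|\le6\sqrt n\,\rho_z^{1-p}$. Put
\[
U_z=U(\gamma_z,\rho_z),\qquad S_z=U_z\cap\{\tau>t\},\qquad\Omega=\bigcup_{m\ge J}\bigcup_{z\in Z_m}U_z .
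\]
The set $\Omega$ is open and bounded. It is connected because every tube contains $w=(0,-2)$. The set $S_z$ is a vertical spike of radius $\eps_m^{1/p}$ and duration $\rho_m^p=Km\eps_m$.

We claim that $\overline{S_z}\cap U_{z'}=\varnothing$ whenever $z\in Z_m$ and $z'=(x',t')\in Z_{m'}$ are distinct. Suppose that $\zeta=(y,\tau)$ lies in both sets. Then $d(\zeta,z)\le\rho_m$ and $\tau\ge0$. Let $i=\min(m,m')$, and let $\tau_j'$ be the times associated with $z'$.

If $\tau_j'\le\tau\le\tau_{j+1}'$ for some $j<i$, then $\dist(z,\Gamma_j)\le\rho_m+3\rho_j\le4\rho_j$. This gives $z\in G_j$, which contradicts $z\in Y_m$.

Otherwise $\tau\ge\tau_i'$. By \eqref{eq:nodes}, we then have $|x-x'|\le\sqrt n\,\Lambda_i+4\rho_i$ and $|t-t'|\le3\cdot2^{-i}$. So $\|z-z'\|_i\le3\sqrt n$. For $m=m'$ this contradicts the separation of $Z_m$. For $m\ne m'$ it places the point of the later generation in $G_i$, which is again impossible. The claim is proved.

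Consequently the spikes are disjoint, and the lateral boundary of $S_z$ over $(t,t+\rho_m^p)$ lies in $\Omega^c$. In particular,
\begin{equation}\label{eq:spike}
\delta^p\le\eps_m\le2^{-m}\quad\text{on }S_z .
\end{equation}
Moreover, a forward curve that ends in $S_z$ lies in $S_z$ at all its times greater than $t$.

\textit{Step 4: the H\"older constant.}
Let $\zeta=(y,\theta)\in U_z$ with $\theta>-1$. If $\theta\le t$, then $\theta-\tau\le K\rho_z(\tau)^p$ for $\tau\le\theta$. Lemma \ref{lem:tube} with $M=K$ gives
\begin{equation}\label{eq:exholder}
k(w,\zeta)\le CK\log_+(1/\delta(\zeta))+C_K .
\end{equation}

If $\theta>t$, then $\theta-\tau\le Km\eps_m+(t-\tau)_+\le Km\rho_z(\tau)^p$. We also have
\[
\int_{-2}^\theta\frac{d\tau}{\rho_z^p}\le K\log\Bigl(1+\frac3{K\eps_m}\Bigr)+Km\le CKm+C_K .
\]
The first bound of Lemma \ref{lem:tube}, with $M=Km$, yields
\[
k(w,\zeta)\le CKm+C\log_+(1/\delta(\zeta))+C_K .
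\]
By \eqref{eq:spike}, $m\lesssim\log_+(1/\delta(\zeta))$, so \eqref{eq:exholder} holds in this case too. Since $\delta$ is bounded, $\Omega$ satisfies \eqref{eq:H} with $F=\{w\}$ and a constant $C_4K$, where $C_4=C_4(n,p)$.

\textit{Step 5: the function.}
For $z=(x,t)\in Z_m$, define $u(y,\tau)=(\tau-t)/\eps_m$ on $S_z$. Put $u=0$ outside the spikes. By \eqref{eq:spike}, a compact subset of $\Omega$ meets only finitely many spikes, so $u$ is locally bounded.

Consider a forward curve from $\zeta'$ to $\zeta\in S_z$. It stays in $S_z$ at all its times greater than $t$, and there $\delta^{-p}\ge1/\eps_m$. Its length is therefore at least $u(\zeta)-u(\zeta')$. Since $u\ge0$, this proves \eqref{eq:lip}. Lemma \ref{lem:lip} gives $\|u\|_{\pbmo(\Omega)}\le C_2$.

On the upper half of $S_z$ we have $u\ge Km/2$. This half has measure comparable to $(Km)^{-n/p}\rho_m^{n+p}$. Take $\eta=10\kappa/K$. By \eqref{eq:count},
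\[
\int_{\Op}e^{\eta u}\ge c_Km^{-n/p}e^{(\eta K/2-4\kappa)m}=c_Km^{-n/p}e^{\kappa m}\qquad\text{for all }m\ge J .
\]
So the integral is infinite, while $\eta\sim K^{-n-1}$. Taking $f=u/C_2$ and replacing $K$ by $K/C_4$ proves Theorem \ref{thm:main}(iii). \qed

\end{document}
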